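\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand\baselinestretch{1.1}

\title{On counting small values of binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the estimates of Choudhuri and Dani
for the number of primitive integral points in a large ball at which an
indefinite binary quadratic form is small. The method is to run the nearest
integer Euclidean algorithm on one linear factor of the form, while keeping
track of the other factor. Neither hyperbolic geometry nor the theory of the
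classical continued fraction is needed.
\end{abstract}

\section{Introduction}

Let $Q(x,y)=(ax+by)(cx+dy)$ be a real quadratic form, normalised so that
$ad-bc=1$, and suppose that $a/b$ is irrational. Choudhuri and Dani~\cite{CD}
used continued fractions to estimate, as $\rho\to\infty$, the number of
solutions in coprime integers of
$$
0<|Q(x,y)|<\delta \quad\mbox{and}\quad \|(x,y)\|\leq\rho
$$
lying along the line $ax+by=0$. The aim of this paper is to derive their
theorem directly from the algorithm that defines the continued fraction of
$a/b$. We write $\|\cdot\|$ for the Euclidean norm, and $\#E$ for the number
of elements of a set $E$.

Let us recall the algorithm. Given an irrational number $\xi=\xi_0$, let $a_j$
be the integer nearest to $\xi_j$ and put $\xi_{j+1}=1/(a_j-\xi_j)$, for
$j=0,1,\dots$. This produces the (minus) {\it nearest integer}, or
{\it Hurwitz}, expansion
$$
\xi=[a_0,a_1,\dots]=a_0-\cfrac{1}{a_1-\cfrac{1}{a_2-\cdots}}\,.
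$$
Only the numbers $|a_j|$ will matter, and they are the same for the version
with plus signs. An integral pair with coprime entries is called
{\it primitive}, and $\mathfrak p$ will stand for the set of such pairs.

The following is Theorem~1.1 of \cite{CD}, in its revised form, with the range
$0<\delta<\frac1\pi$ enlarged to $0<\delta\leq\frac13$. The proof gives better
constants than those stated; see Corollary~\ref{asymptotic}. In the averages
we leave out the term with $j=0$, which is undefined if $a_0=0$ and has no
effect otherwise.

\begin{theorem}\label{thm:main}
Suppose that $Q(x,y)=(ax+by)(cx+dy)$, with $a,b,c,d\in\R$, $ad-bc=1$ and
$b\neq0$, and that $a/b=[a_0,a_1,\dots]$ is irrational. Put
$$
\alpha^-=\liminf_{n\to\infty}\frac1n\sum_{j=1}^n\log|a_j|,\qquad
\alpha^+=\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\log|a_j|.
$$
Fix $0<\delta\leq\frac13$ and $\kappa>0$. Write $e(\delta)$ for the lower
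density of $\{j\mid |a_j|\geq\delta^{-1}+1\}$ and $f(\delta)$ for the upper
density of $\{j\mid |a_j|\geq\delta^{-1}-\frac32\}$, and put
\begin{align*}
D&=\{(x,y)\in\R^2\mid 0<|Q(x,y)|<\delta,\ cx+dy>\kappa\},\\
G(\rho)&=\{p\in\mathfrak p\cap D\mid \|p\|\leq\rho\}.
\end{align*}

i) If $\alpha^+<\infty$, then for all sufficiently large $\rho$
$$
\#G(\rho)\geq\frac{e(\delta)}{\alpha^++3}\log\rho .
$$

ii) If $0<M<M_0=\max\{\frac14\log\frac95,\frac18\alpha^-\}$, where
$M_0=\infty$ is allowed, and $m>f(\delta)$, then for all sufficiently large
$\rho$
$$
\#G(\rho)\leq\frac mM\log\rho .
$$
\end{theorem}

\begin{remark}
In \cite{CD} the solutions are matched with the cusp excursions of a geodesic
on the modular surface, and the excursions are counted using a coding described
by Katok and Ugarcovici~\cite{KU}. A much shorter, arithmetical proof, which
also improves the constants, was given by Simmons~\cite{S}; it is the work
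closest to ours. He shows how the classical expansion is converted into the
Hurwitz expansion, by removing alternate terms from each block of partial
quotients equal to~$1$. From this, Legendre's theorem and the classical lower
bound for the error of a convergent \cite[Theorems 19 and 13]{Kh}, he deduces
that every fraction $p/q$ with $|q(q\xi-p)|\leq\frac13$ is a Hurwitz convergent
of $\xi$. He then bounds the ratios $q_{n-1}/q_n$ of successive denominators
in terms of the golden ratio, counts the small values of the special form
$q(q\xi-p)$, and passes to $Q$ by a limiting argument in which $\delta$ is
perturbed.
\end{remark}

\begin{remark}
We keep Simmons's plan of locating the solutions among the convergents, and
simplify it in two ways. First, the conversion between the two expansions and
the theorems quoted for the classical one are all replaced by an estimate of a
single determinant (Proposition~\ref{prop:det}). Secondly, we use the values of
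the factor $cx+dy$ in place of the denominators. The resulting formulae are
exact for $Q$ itself, so there is no special form to pass from, and no
preliminary reduction of $Q$. It is enough to know that the ratios of
successive values eventually lie in $(-1,\frac12)$; this gives precisely the
constants $1$ and $\frac32$ in the theorem.

The induction on these ratios in Proposition~\ref{prop:values} is a cruder form
of the one in \cite[\S2]{S}, and bounds of this kind go back to
Hurwitz~\cite{H}. The first formula in \eqref{exact} is the analogue for $Q$ of
the classical formula for the error of a convergent. The statement of
Proposition~\ref{prop:det} is the analogue of Simmons's criterion, and the use
of the integrality of a determinant is familiar from proofs of Legendre's
theorem. No result from these sources is assumed below.
\end{remark}

\section{The Euclidean algorithm and values of the form}

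From now on the notation is that of Theorem~\ref{thm:main}, and $\xi_0=a/b$.
Put $t_j=|\xi_j|$ and $k_j=|a_j|$. Then $k_j$ is the integer nearest to the
irrational number $t_j$, and $t_{j+1}=1/|k_j-t_j|$. Hence
\begin{equation}\label{basic}
|t_j-k_j|<\tfrac12,\qquad t_j>2,\qquad k_j\geq2\qquad(j\geq1).
\end{equation}
For $p=(x,y)$ let $u(p)=ax+by$ and $w(p)=cx+dy$, so that $Q=uw$. As $ad-bc=1$,
\begin{equation}\label{det}
\det(p,p')=u(p)w(p')-u(p')w(p)\qquad(p,p'\in\R^2).
\end{equation}
Let $\varepsilon_j=\sgn(k_j-t_j)$, and define integral vectors by
$$
p_{-1}=(\sgn a,0),\qquad p_0=(0,\sgn b),\qquad
p_{j+1}=\varepsilon_j(k_jp_j-p_{j-1})\quad(j\geq0).
$$
By induction $\det(p_{j-1},p_j)=\pm1$, so every $p_j$ is primitive. Write
$u_j=u(p_j)$ and $w_j=w(p_j)$. We have
\begin{equation}\label{euclid}
u_j>0\quad\mbox{and}\quad u_{j-1}=t_ju_j\qquad(j\geq0).
\end{equation}
Indeed, $u_{-1}=|a|$ and $u_0=|b|$, and if \eqref{euclid} holds for $j$ then
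$u_{j+1}=|k_j-t_j|u_j=u_j/t_{j+1}$. In particular $u_0,u_1,\dots$ decrease
strictly to $0$.

\begin{proposition}\label{prop:values}
There is an index $J\geq1$ such that, for all $j\geq J$, we have $Q(p_j)\neq0$
and

i) $k_j-1<|Q(p_j)|^{-1}<k_j+\frac32$;

ii) $\frac23<u_{j-1}|w_j|<\frac43$.
\end{proposition}

\begin{proof}
By \eqref{det},
\begin{equation}\label{unimodular}
|u_{j-1}w_j-u_jw_{j-1}|=1.
\end{equation}
Since $u_j\to0$, the sequence $\{w_j\}$ is unbounded, and so $|w_{i-1}|<|w_i|$
for some $i\geq1$. Let $J=i+1$, and write $r_j=w_{j-1}/w_j$ when $w_j\neq0$.

Suppose that $j\geq1$, $w_j\neq 0$ and $|r_j|<1$, as is the case for $j=i$.
Then $k_j-r_j>1$, so $w_{j+1}=\varepsilon_j(k_j-r_j)w_j\neq0$ and
$$
r_{j+1}=\frac{\varepsilon_j}{k_j-r_j}.
$$
If $\varepsilon_j=-1$, this lies in $(-1,0)$. If $\varepsilon_j=1$, then
$k_j>t_j>2$, so $k_j\geq3$ and it lies in $(0,\frac12)$. By induction,
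$w_j\neq0$ and $-1<r_j<\frac12$ for all $j\geq J$. For these $j$,
\eqref{euclid} and \eqref{unimodular} give
\begin{equation}\label{exact}
\frac1{|Q(p_j)|}=t_j-r_j\qquad\mbox{and}\qquad
\frac1{u_{j-1}|w_j|}=1-\frac{r_j}{t_j}.
\end{equation}
Now (i) follows from $|t_j-k_j|<\frac12$, and (ii) from
$-\frac12<r_j/t_j<\frac14$.
\end{proof}

\section{A correspondence between solutions and indices}

We next show that the vectors $\pm p_j$ account for all but finitely many of
the points to be counted.

\begin{proposition}\label{prop:det}
If $p\in\mathfrak p$, $|Q(p)|\leq\frac13$ and $u_J|w(p)|>\frac23$, then
$p=\pm p_j$ for some $j>J$.
\end{proposition}

\begin{proof}
Let $j>J$ be the least index with $u_j|w(p)|\leq\frac23$, and put
$$
X=u_j|w(p)|,\qquad Y=|u(p)w_j|.
$$
Then $X\leq\frac23<t_jX$, and by Proposition~\ref{prop:values}(ii)
$$
t_jXY=u_{j-1}|w_j|\,|Q(p)|<\tfrac49.
$$
Hence $Y<\frac23$ and, as $t_j>2$, also $XY<\frac29$. Using \eqref{det}, and
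expanding the inequality $(\frac23-X)(\frac23-Y)\geq0$, we get
$$
|\det(p_j,p)|\leq X+Y\leq\tfrac23+\tfrac32XY<1.
$$
The determinant is an integer, so it is $0$. As both vectors are primitive,
$p=\pm p_j$.
\end{proof}

Let $S=\{j\geq J\mid |Q(p_j)|<\delta\}$.

\begin{corollary}\label{cor:corr}
The vectors $\sgn(w_j)\,p_j$, $j\in S$, are distinct, and the set they form
differs from $\mathfrak p\cap D$ by finitely many elements.
\end{corollary}

\begin{proof}
They are distinct because the positive numbers $u_j$ are. By
Proposition~\ref{prop:values} we have $Q(p_j)\neq0$ and $|w_j|\to\infty$, so all
but finitely many of them lie in $\mathfrak p\cap D$. Conversely, let
$p\in\mathfrak p\cap D$. If $u_Jw(p)>\frac23$, then $p$ is one of these vectors
by Proposition~\ref{prop:det}. Otherwise $\kappa<w(p)\leq2/(3u_J)$ and
$|u(p)|<\delta/\kappa$, which confines $p$ to a bounded set.
\end{proof}

\section{Solutions of quadratic inequalities in large balls}

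It remains to see which $p_j$ lie in a given ball. For $n\geq0$ let
$$
\ell_n=\sum_{j=1}^n\log t_j=\log\frac{u_0}{u_n}.
$$
By \eqref{basic} this sequence increases by more than $\log2$ at each step.
For $\rho\geq1$ let $n(\rho)$ be the integer $n\geq1$ with
$\ell_{n-1}\leq\log\rho<\ell_n$. It tends to infinity with $\rho$.

\begin{theorem}\label{thm:count}
The difference $\#G(\rho)-\#\{j\in S\mid j\leq n(\rho)\}$ is bounded for
$\rho\geq1$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:corr}, $\#G(\rho)$ differs by a bounded amount from the
number of $j\in S$ with $\|p_j\|\leq\rho$. Since $|u|+|w|$ is a norm on $\R^2$,
while $u_j\to0$ and $|w_j|\to\infty$, the sequence $\log\|p_j\|-\log|w_j|$,
$j\geq J$, is bounded. By Proposition~\ref{prop:values}(ii) there is therefore
a constant $C$ such that
$$
\bigl|\log\|p_j\|-\ell_{j-1}\bigr|\leq C\qquad(j\geq J).
$$
Now $j\leq n(\rho)$ means that $\ell_{j-1}\leq\log\rho$. This is equivalent to
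$\|p_j\|\leq\rho$, except possibly when $|\ell_{j-1}-\log\rho|\leq C$, and there
are at most $1+2C/\log2$ such $j$.
\end{proof}

Note that $\alpha^-\geq\log2>\frac23$, by \eqref{basic}.

\begin{corollary}\label{asymptotic}
With a fraction read as $0$ when its denominator is infinite,
$$
\frac{e(\delta)}{\alpha^++\frac13}\leq
\liminf_{\rho\to\infty}\frac{\#G(\rho)}{\log\rho}\leq
\limsup_{\rho\to\infty}\frac{\#G(\rho)}{\log\rho}\leq
\frac{f(\delta)}{\alpha^--\frac13}.
$$
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:values}(i), $S$ contains every $j\geq J$ with
$k_j\geq\delta^{-1}+1$, and every $j\in S$ satisfies $k_j>\delta^{-1}-\frac32$.
So Theorem~\ref{thm:count} gives
$$
e(\delta)\leq\liminf_{\rho\to\infty}\frac{\#G(\rho)}{n(\rho)}\leq
\limsup_{\rho\to\infty}\frac{\#G(\rho)}{n(\rho)}\leq f(\delta).
$$
For $j\geq1$ we have $\frac34<t_j/k_j<\frac54$ by \eqref{basic}, and hence
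$|\log t_j-\log k_j|<\log\frac43<\frac13$. By the definition of $n(\rho)$ it
follows that
$$
\alpha^--\frac13\leq\liminf_{\rho\to\infty}\frac{\log\rho}{n(\rho)}\leq
\limsup_{\rho\to\infty}\frac{\log\rho}{n(\rho)}\leq\alpha^++\frac13.
$$
Dividing $\#G(\rho)/n(\rho)$ by $(\log\rho)/n(\rho)$ we obtain the corollary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (i) is trivial if $e(\delta)=0$. Otherwise it follows from
Corollary~\ref{asymptotic}, whose lower bound is then strictly greater than
$e(\delta)/(\alpha^++3)$. For (ii), the inequalities
$\alpha^-\geq\log2>\frac23$ give
$$
\alpha^--\tfrac13\geq\tfrac12\alpha^-\geq
\max\{\tfrac14\log4,\tfrac18\alpha^-\}\geq M_0>M.
$$
The upper bound in the corollary is thus at most $f(\delta)/M$, which is
strictly less than $m/M$.
\end{proof}

We end with a refinement that is not needed for the theorem.

\begin{remark}
Let $\lambda=\frac12(3-\sqrt5)$. In \cite[Corollary~5.1]{CD} and \cite[\S4]{S}
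the constants $1$ and $\frac32$ in the two densities are replaced by
$\frac12+\lambda$ and $\frac32-\lambda$. These values can also be read off from
\eqref{exact}. Each step from $r_j$ to $r_{j+1}$ applies a map
$r\mapsto1/(k-r)$ with $k\geq3$, or $r\mapsto-1/(k-r)$ with $k\geq2$. These maps
send $I=[\lambda-1,\lambda]$ into itself, since $1/(3-\lambda)=\lambda$ and
$1/(2-\lambda)=1-\lambda$, and on $(-1,\frac12)$ their derivatives are at most
$\frac49$ in absolute value. Hence the distance from $r_j$ to $I$ tends to $0$,
and
$$
k_j-\tfrac12-\lambda-o(1)\leq|Q(p_j)|^{-1}\leq k_j+\tfrac32-\lambda+o(1).
$$
As the $k_j$ are integers, Corollary~\ref{asymptotic} remains true when
$e(\delta)$ and $f(\delta)$ are defined by the conditions
$|a_j|>\delta^{-1}+\frac12+\lambda$ and $|a_j|\geq\delta^{-1}-\frac32+\lambda$
respectively.
\end{remark}

\end{document}
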